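# The p-band Mott insulator is doped before its gap closes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study p-orbital bosons on the square lattice near unit filling. Effective-action theory predicts that the single-particle gap closes at the edge of the Mott lobe. We prove that at strong coupling it stays open at the upper edge whenever the transverse hopping is smaller than the longitudinal hopping. An added boson moves in a $\mathbb Z_2$ gauge field set by the orbital currents and traps itself in a flux-free bubble. Many bosons can share one bubble at a lower cost per particle. We obtain the exact leading asymptotics of the lobe edge, of the gap there, and of the equation of state, which becomes discontinuous in scaled variables. The results hold for the full Hubbard model in the thermodynamic limit, with no assumption on the order or spectrum of the orbital background.

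## I. Introduction

Bosons can be held in the p band of an optical lattice long enough to become coherent [1,2]. The standard model [3,4] has Mott insulating phases and a superfluid with transversely staggered orbital current (TSOC). The transition between them has been studied by Gutzwiller theory [3,5] and by the effective action of Li, Zhao and Liu [6]. The latter predicts that the gap closes at the edge of the unit-filling lobe, with two gapless modes away from the tip. That action averages over the degenerate orbital states of each site, so the orbitals cannot respond to an added boson.

Later work derived the superexchange Hamiltonian of the insulator [7] and gave a Monte Carlo phase diagram for equal longitudinal and transverse hopping [8]. Ref. [9] is a review. We know of no controlled result for the lobe edge with unequal hopping, which is the physical case.

In this paper we determine the upper edge at strong coupling and show that the gap-closing picture fails there. The mechanism is related to Nagaoka ferromagnetism and to phase separation in $t$–$J$ models [10–12]. Our box estimates follow the strategies of Lieb and Yngvason [13] and of Donsker and Varadhan [14].

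The main obstacle is that virtual doublon–hole pairs lower every energy by an extensive amount. World-line arguments overcome this in Refs. [15,16], and Grover [17] recently used one to prove a Fermi–Hubbard charge gap with an arbitrary spin background. His bound treats the winding line as a free walk. We instead sum the lines back into a Hamiltonian, which retains their interactions with each other and with the orbitals.

Section II states the model and the theorem. Section III reduces the problem to an effective Hamiltonian in boxes, Sec. IV proves the theorem, and Sec. V concludes. The appendices contain the superexchange calculation and the world-line argument.

## II. Model and phase diagram

We take the Hamiltonian of Ref. [6] on an $L\times L$ torus $\Lambda$, with $L$ even. After the staggered transformation $b_x=(-1)^xa_x$, $b_y=i(-1)^ya_y$, it reads

$$H=\sum_{\langle rr'\rangle}V_{rr'}+\frac U2\sum_r\Big(n_r^2-\tfrac23n_r-\tfrac13\mathcal L_r^2\Big),\qquad V_{rr'}=-\sum_{\alpha=x,y}t^\alpha_{rr'}\big(b^\dagger_{\alpha r}b_{\alpha r'}+\text{h.c.}\big).\tag1$$

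Here $t^\alpha_{rr'}=t>0$ if the bond is parallel to orbital $\alpha$, and $t_\perp$ otherwise. The operator $\mathcal L=b_x^\dagger b_y+b_y^\dagger b_x$ is the staggered angular momentum. All off-diagonal elements of $H$ in the occupation basis are nonpositive.

The modes $c_\pm=(b_x\pm b_y)/\sqrt2$ diagonalize the interaction. A single boson has energy zero, the doublons $|{++}\rangle$ and $|{--}\rangle$ have energy $2U/3$, and $|{+-}\rangle$ has energy $4U/3$. A site holding a single boson or a low-energy doublon thus carries a chirality $Z=\pm1$. Uniform $Z$ is the TSOC pattern. We write $X,Y,Z$ for the Pauli matrices, so that $X=n_x-n_y$ for a single boson.

Fix $t_\perp/t\in[0,1)$ and put

$$\varepsilon=t/U,\qquad J=t^2/U,\qquad T=t+t_\perp,\qquad t_-=t-t_\perp .$$

Positive constants $c,C$ depend only on $t_\perp/t$, and $\varepsilon$ is small throughout. At unit filling the superexchange Hamiltonian is (Appendix A; compare [7])

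$$H_J=-\sum_{\langle rr'\rangle}\big[J_0+J_1Z_rZ_{r'}+J_2X_rX_{r'}+J_3Y_rY_{r'}\pm J_4(X_r+X_{r'})\big],\tag2$$

$$J_0=\frac{15(t^2+t_\perp^2)}{8U},\quad J_1=\frac{9tt_\perp}{4U},\quad J_2=\frac{3(t^2+t_\perp^2)}{8U},\quad J_3=\frac{3tt_\perp}{4U},\quad J_4=\frac{9Tt_-}{8U}.$$

The sign is $+$ on horizontal bonds and $-$ on vertical bonds, so the last term cancels in the bulk. Let $e_J$ be the ground-state energy per site of $H_J$. The cost per site of imposing uniform chirality is

$$\delta=-2(J_0+J_1)-e_J,\qquad \max\{cJ,\,2(J_2-J_1)\}\le\delta\le 2(J_2-J_3).\tag3$$

These bounds are proved in Appendix A. They give $\delta=3J/4$ at $t_\perp=0$, and $0.30J<\delta<0.61J$ at the ratio $t_\perp=0.1t$ used in Ref. [6]. In the isotropic case of Ref. [8], $\delta$ vanishes.

Let $E_N$ be the ground-state energy with $L^2+N$ bosons. Let $e(\rho)$ be the limit of $E_N/L^2$ at excess density $\rho=N/L^2$. This function is convex, and the edges of the lobe are $\mu_\pm=e'(0^\pm)$. Define

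$$\mu_0=\frac{2U}3-4T,\qquad g=\frac{8\pi T}{\ln(1/\varepsilon)},\qquad\gamma=\sqrt{g\delta},\qquad\rho_*=\sqrt{\delta/g}.\tag4$$

Let $j_0=2.404\ldots$ be the first zero of the Bessel function of order zero.

**Theorem.** *For fixed $0\le t_\perp/t<1$, the following hold as $\varepsilon\to0$.*

*(i) The upper edge is $\mu_+=\mu_0+(2+o(1))\gamma$.*

*(ii) Uniformly in sufficiently large $L$, $\;E_1-E_0=\mu_0+(2j_0+o(1))\sqrt{\pi T\delta}$.*

*(iii) For fixed $y>0$,*

$$\frac{e(y\rho_*)-e(0)-\mu_0y\rho_*}{\delta}\longrightarrow\begin{cases}2y,&y\le1,\\1+y^2,&y\ge1.\end{cases}$$

*At $\mu=\mu_0+2\xi\gamma$, the excess density is exactly zero for fixed $\xi<1$, and is $(\xi+o(1))\rho_*$ for fixed $\xi>1$.*

*(iv) The lower edge satisfies $\mu_-\ge(2\sqrt2-o(1))\,t$.*

Since $\gamma/\sqrt{T\delta}\to0$, the particle gap on the insulating side of the upper edge is

$$\Delta=E_1-E_0-\mu_+=(2j_0+o(1))\sqrt{\pi T\delta}>0 .$$

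For $t_\perp=0$ the results are fully explicit:

$$\mu_+-\mu_0\simeq\sqrt{\frac{24\pi t^3}{U\ln(U/t)}},\qquad\Delta\simeq j_0\sqrt{\frac{3\pi t^3}U}.$$

For comparison, the phase boundary of Ref. [6] is $T[1/\mu+2/(2U/3-\mu)+1/(4U/3-\mu)]=1$. To first order it gives $\mu_+=2U/3-2T$ and $\mu_-=T$. The theorem corrects both slopes.

## III. Effective Hamiltonian

We work in the middle of the lobe, at chemical potential $U/3$. With $q_r=n_r-1$ and $G\subset\Lambda$, put

$$K_G=\sum_{\langle rr'\rangle\subset G}V_{rr'}+\sum_{r\in G}w_r,\qquad w_r=\frac U2\Big(n_r^2-\tfrac23n_r-\tfrac13\mathcal L_r^2\Big)-\frac U3q_r\ \ge\ \frac U3q_r^2 .\tag5$$

Let $\mathcal E(G)$ be the lowest eigenvalue of $K_G$ over all particle numbers.

**Lemma 1.** *If $A\subset G$, and $G'$ is disjoint from $G$ and joined to it by $s$ bonds, then*

$$K_G-\frac{3U}{10}\sum_{r\in A}q_r^2\ge\mathcal E(G)-CJ|A|,\tag6$$

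$$0\le\mathcal E(G)+\mathcal E(G')-\mathcal E(G\cup G')\le CJs.\tag7$$

*Proof.* Products of ground states with fixed particle numbers give the left inequality in (7). A state with one boson per site gives $\mathcal E\le0$.

Every hop changes $n_r$. For a unit vector $\psi$, Cauchy–Schwarz therefore gives $|\langle V_{rr'}\rangle|\le Ct\|q_r\psi\|(1+\|q_{r'}\psi\|)$. With the fixed constant $\theta=1/200$,

$$V_{rr'}\ge-\theta Uq_r^2-CJ(1+q_{r'}^2).\tag8$$

Let $F(a)$ be the maximum over nonempty $A\subset G\subset\Lambda$ of

$$|A|^{-1}\Big[\mathcal E(G)-\inf\operatorname{spec}\Big(K_G-aU\sum_Aq_r^2\Big)\Big].$$

On $[0,3/10]$ this function is finite and convex, with $F(0)=0$. Apply (8) to every bond touching $A$, with $r\in A$. The spare on-site energy $Uq_r^2/30$ absorbs the $q^2$ terms on $A$. What remains is $K_{G\setminus A}-CJ|A|$, minus $CJq^2$ on at most $4|A|$ sites. Since $\mathcal E(G\setminus A)\ge\mathcal E(G)$,

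$$F(3/10)\le CJ+4F(C\varepsilon^2)\le CJ+C\varepsilon^2F(3/10).$$

This proves (6). Equations (8) and (6) give the right inequality in (7). ∎

To distinguish added bosons from virtual doublons, we introduce $k$ labelled *markers* at positions $x_1,\dots,x_k$. Let $k_r$ count the markers at $r$, and allow only states with $q_r\ge k_r$ on marked sites. For each marker, add to $K_\Lambda$ the terms

$$-\sum_\alpha t^\alpha_{rr'}\,q_{r'}^{-1/2}\,b^\dagger_{\alpha r'}b_{\alpha r}\,q_r^{-1/2},$$

which move that marker from $r$ to a neighbor $r'$ together with a boson. They have norm at most $Ct$. Let $K^{(k)}$ be the compression of the sum to the allowed states.

**Lemma 2.** *(a) For every $G$, states with $\sum q_r\ne0$ lie at least $U/8$ above $\mathcal E(G)$. In particular $\mathcal E(\Lambda)=E_0$.*

*(b) Let $N\ge1$, $a\le U/3$ and $p\ge0$. Suppose that for all $0\le k\le N$ and all $A\subset\Lambda$,*

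$$K^{(k)}-\frac U4\sum_{r\in A}(q_r^2-k_r)\ge E_0+ak-pL^2-CJ|A|.\tag9$$

*Then $E_N-E_0\ge(U/3+a-CJ)N-pL^2$.*

The proof is in Appendix B. The error is proportional to $N$ and not to the volume.

We now reduce the left side of (9) to boxes. Define $\mathcal N_r=q_r^2-k_r+\Pi_r$, where $\Pi_r$ projects on $|{+-}\rangle$. This is a nonnegative integer. It vanishes exactly on an unmarked single boson and on a low-energy doublon with one marker. Also $w_r-Uk_r/3\ge U\mathcal N_r/3$, with equality when $\mathcal N_r=0$, and $k_r\le1+\mathcal N_r$.

Let $\tilde V_{rr'}$ be the sum of all hopping terms on the bond, plus $T(k_r+k_{r'})$. Then

$$K^{(k)}=\Big(\frac U3-4T\Big)k+\sum_r\Big(w_r-\frac U3k_r\Big)+\sum_{\langle rr'\rangle}\tilde V_{rr'} .\tag{10}$$

On the subspace where all $\mathcal N_r=0$, hopping conserves every $Z_r$ (Appendix A). A marker hops with amplitude $-\tau_{rr'}$, where

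$$\tau_{rr'}=T\ \text{ if }Z_r=Z_{r'},\qquad\tau_{rr'}=\pm t_-\ \text{ otherwise},$$

with the sign convention of (2). The product of the signs of $\tau$ around a plaquette is $\prod Z$. This is the $\mathbb Z_2$ flux.

Since $|\tau|\le T$, the compression of $\tilde V_{rr'}$ to $\mathcal N_r=\mathcal N_{r'}=0$ is nonnegative. Moreover $\pm\tilde V_{rr'}\le Ct(1+\mathcal N_r+\mathcal N_{r'})$. Cauchy–Schwarz then gives

$$\tilde V_{rr'}\ge-\theta U(\mathcal N_r+\mathcal N_{r'})-CJ.\tag{11}$$

Let $B$ be a square or lattice disk with about $R^2$ sites, where $\varepsilon R^2$ is small. Let $P$ project on $\mathcal N_r=0$ throughout $B$. A vector in the range of $P$ is a function $f$ of the chiralities and marker positions, vanishing when two markers coincide. The compression of $\sum_B\tilde V$ is the operator $\mathcal T_k$ with quadratic form

$$\sum_j\sum_{\langle rr'\rangle\subset B}\Big[T\big(|f_{x_j=r}|^2+|f_{x_j=r'}|^2\big)-2\tau_{rr'}\operatorname{Re}\bar f_{x_j=r}f_{x_j=r'}\Big],\tag{12}$$

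summed over the other variables. Write $D(f)$ for the sum of $|f_{x_j=r}-f_{x_j=r'}|^2$ over the same indices.

Finally let

$$\tilde w=\sum_{r\in B}\Big(w_r-\frac U3k_r-a_rU\mathcal N_r\Big),$$

where $0\le a_r\le3/10$ and $a_r=0$ except on $A$ and on the boundary of $B$.

**Lemma 3.** *(a) If $B$ contains $k$ markers and $|z|\le Ct(R^2+k)$, then*

$$\tilde w+\sum_B\tilde V-z\ge P\big[\mathcal T_k+H_J(B)-CJ(k+R+|A\cap B|+\varepsilon R^4)-z\big]P.\tag{13}$$

*(b) Let $f$ be a normalized symmetric function of $n$ positions in $B$ that vanishes at coincidences. Extend it by zero outside $B$ when computing $D(f)$. There is a state in $B$ with $n$ excess bosons and*

$$\langle H\rangle\le\mu_0n+TD(f)+(e_J+\delta)|B|+CJ(n+R+\varepsilon R^4).\tag{14}$$

*(c) $\mathcal E(B)=e_J|B|+O\big(J(R+\varepsilon R^4)\big)$.*

*Proof.* Put $Q=1-P$, $\mathcal N=\sum_B\mathcal N_r$ and $\tilde V=\sum_B\tilde V_{rr'}$. On the range of $Q$ we have $\mathcal N\ge1$, $\tilde w\ge U\mathcal N/30$ and $k\le|B|+\mathcal N$. Hence

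$$Q(\tilde w+\tilde V-z)Q\ge(1-C\varepsilon R^2)\,Q\tilde wQ .$$

Completing the square bounds the left side of (13) below by

$$P\big[\mathcal T_k-z-(1+C\varepsilon R^2)\,\tilde VQ\tilde w^{-1}Q\tilde V\big]P .$$

In the last product, two bonds contribute only if they share a site. There are $O(R^2)$ such terms, each of norm $O(J)$. Away from the markers, $A$ and the boundary, the two bonds coincide and give minus the bond term of $H_J$. This proves (a).

For (b), let $\phi$ describe low-energy doublons with wave function $f$ and all $Z_r=1$. Put $W=\sum_B(w_r-Uq_r/3)$ and $\chi=W^{-1}QV\phi$, where $Q$ now projects off the kernel of $W$. The same locality gives $\|\chi\|^2\le C\varepsilon^2R^2$. Apart from the constant $2Un/3$, the energy of $\phi-\chi$ is

$$\langle\phi,V\phi\rangle-\langle\chi,W\chi\rangle+\langle\chi,V\chi\rangle .$$

The first term is $TD(f)-4Tn$. The second is $\langle H_J(B)\rangle+O(Jn)$. The third term and the normalization contribute at most $CtR^2\|\chi\|^2\le CJ\varepsilon R^4$. This proves (14).

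The lowest energy of $H_J(B)$ is $e_J|B|+O(JR)$. To see this, restrict a translation-invariant ground state to $B$ for one inequality, and replace it inside $B$ for the other. Part (c) follows from (a) with $k=0$, and from the same trial construction applied to a ground state of $H_J(B)$. ∎

Tile $\Lambda$ by squares of side $R$. If $R$ does not divide $L$, use sides $R$ and $R+1$, which affects no estimate. Call a box *marked* if it contains a marker.

On a bond joining two boxes, $\tilde V_{rr'}$ conserves $k_r+k_{r'}$. Keep it where this number is zero, and replace it by the right side of (11) otherwise. The resulting operator conserves the number $k_B$ of markers in each box. In each sector, apply (11) also to the remaining bonds that leave a marked box.

Lemma 3(a) now applies to the marked boxes. Equation (6) applies to the union $G$ of the others, and (7) gives $\mathcal E(G)\ge E_0-\sum_{B\text{ marked}}\mathcal E(B)$. With Lemma 3(c), we obtain

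$$\begin{aligned}K^{(k)}-\frac U4\sum_A(q_r^2-k_r)\ge{}&E_0+\Big(\frac U3-4T\Big)k-CJ|A|\\&+\sum_{B\text{ marked}}\big[\Gamma(k_B)-CJ(k_B+R+\varepsilon R^4)\big].\end{aligned}\tag{15}$$

Here $\Gamma(k)$ is any lower bound on $\mathcal T_k+H_J(B)-e_JR^2$ with $|\Gamma(k)|\le t(R^2+k)$, and the right side is minimized over the $k_B$. For states with one marker confined to the interior of a single box, only that box is cut out, and $\Gamma$ need only be a bound on such states.

## IV. Zero temperature phase transition

Flux raises the kinetic energy of the markers, while removing flux costs superexchange energy. The next lemma quantifies both effects. For a square of side $\ell\ge3$, let $u\ell^2$ be the number of its plaquettes with $\prod Z=-1$. Let $\kappa_k$ be the minimum of $D(f)/\|f\|^2$ over functions of $k$ positions in the square that vanish at coincidences, with free boundaries.

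**Lemma 4.** *In such a square,*

$$\mathcal T_k\ge T\kappa_k,\qquad\mathcal T_k\ge cTku/\ell^2,\tag{16}$$

$$\langle H_J\rangle\ge(e_J+\delta)\ell^2-CJ\ell^2\langle u\rangle^{1/2}-CJ\ell.\tag{17}$$

*Also $\kappa_{k+k'}\ge\kappa_k+\kappa_{k'}$, and for fixed $k$ and $\ell\to\infty$,*

$$\kappa_k\ge(1-o(1))\frac{2\pi k(k-1)}{\ell^2\ln\ell}.\tag{18}$$

*Proof.* Write $f,f'$ for the two values in a bracket of (12). The bracket is at least $T(|f|-|f'|)^2$, which gives the first bound in (16). It is also at least $(T/2)|f-\operatorname{sgn}(\tau)f'|^2$. Around a plaquette with flux, these last squares sum to at least $(2-\sqrt2)\sum|f|^2$.

For one marker, the form therefore dominates $cT[D(|f|)+\|f1_S\|^2]$. Here $S$ is the set of corners of the flux plaquettes, and $|S|\ge u\ell^2$. Comparing $|f|$ with its mean and using the Poincaré inequality gives

$$u\|f\|^2\le C\ell^2\big[D(|f|)+\|f1_S\|^2\big].$$

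Summing over markers proves the second bound in (16).

For each bond, choose a plaquette in the square containing exactly one of its ends. Both $XX$ and $YY$ anticommute with $\prod Z$ on that plaquette. Their expectations are thus at most twice the square root of the probability that it has flux. Cauchy–Schwarz, $ZZ\le1$ and the cancellation of the $J_4$ terms give (17).

Superadditivity follows by dropping the constraints between two groups of markers. For (18), take $k\ge2$ and use the uniform probability measure on configurations. Let $\varphi_m$ be the orthonormal Neumann modes of the square, with eigenvalues $\omega_m$. Since $\ell^21[x_i=x_j]=\sum_m\varphi_m(x_i)\varphi_m(x_j)$, the constraint implies $\langle f\rangle=-\langle fh\rangle$, where

$$h=\binom k2^{-1}\sum_{i<j}\sum_{m\ne0}\varphi_m(x_i)\varphi_m(x_j).$$

The summands are orthonormal eigenfunctions with eigenvalues $2\omega_m$. Cauchy–Schwarz gives

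$$|\langle f\rangle|^2\le\frac{D(f)}{k(k-1)}\sum_{m\neq0}\frac1{\omega_m},\qquad\sum_{m\ne0}\frac1{\omega_m}=\frac{\ell^2\ln\ell}{2\pi}+O(\ell^2).$$

Together with $\langle|f|^2\rangle\le|\langle f\rangle|^2+C\ell^2D(f)$, this proves (18). ∎

### A. Mott phase

**Stability of the plateau.** Fix $\xi\ge1$ and a large $M$. Take $R=\ell$ with $R^2\simeq M/\rho_*$. Then

$$\delta R^2\simeq M\gamma,\qquad g/R^2\simeq\gamma/M,\qquad\eta:=\varepsilon R^4=O\big(M^2/\ln(1/\varepsilon)\big)\to0 .$$

Combine the two bounds in (16) with weights $1-\sqrt\eta$ and $\sqrt\eta$. Add (17) and minimize over $\langle u\rangle$. For $k\ge1$ this yields

$$\mathcal T_k+H_J(B)-e_JR^2\ge(1-\sqrt\eta)T\kappa_k+(\delta-CJ\sqrt\eta)R^2-CJR.\tag{19}$$

Let $k_0=\lceil8\xi M\rceil+1$. Since $\ln R\simeq\frac14\ln(1/\varepsilon)$, (18) allows the choice

$$\Gamma(k)=\gamma\big[M+k(k-1)/M-o(1)\big]\qquad(1\le k\le k_0).$$

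For $k>k_0$, superadditivity gives $\kappa_k\ge(k/2k_0)\kappa_{k_0}$, so we may take $\Gamma(k)=3\xi\gamma k$.

The errors in (15) are $o(\gamma)k_B$. Using $k^2/M\ge2\xi k-\xi^2M$, each marked box contributes at least

$$\gamma\big[(2\xi-2/M)k_B-M(\xi^2-1)\big].$$

This expression is nonpositive for an unmarked box, so we may sum it over all boxes. Lemma 2(b) then gives, for every $N\ge1$,

$$E_N-E_0-\mu_0N\ge(2\xi-3/M)\gamma N-(1+o(1))(\xi^2-1)\delta L^2.\tag{20}$$

Let $\varepsilon\to0$ and then $M\to\infty$. At $\xi=1$ the volume term vanishes exactly, which proves the lower bound in (i). The choice $\xi=\max(1,y)$ proves the lower bound in (iii).

**One added boson, lower bound.** Put $\Delta_*=2j_0\sqrt{\pi T\delta}$, which is of order $J\varepsilon^{-1/2}$. Take $\ell\simeq\varepsilon^{-1/8}$, and let $R\simeq\varepsilon^{-1/4}\ln(1/\varepsilon)$ be a multiple of $\ell$.

Localize the marker by a quadratic partition of unity with gradients $O(1/R)$, supported in the interiors of squares of side $R$. By the IMS localization formula this costs $O(t/R^2)=o(\Delta_*)$. The errors in (15) are also $o(\Delta_*)$. It suffices to prove

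$$\mathcal T_1+H_J(B)-e_JR^2\ge(1-o(1))\Delta_*\tag{21}$$

for wave functions vanishing on the boundary of $B$.

Cut $H_J(B)$ into cells of side $\ell$, at a cost $O(JR^2/\ell)$. In each cell use a quadratic partition of unity in the variable $u$, which switches between $u=1/\ell$ and $u=2/\ell$. Each term of $H_J$ changes $u$ by $O(\ell^{-2})$, so the localization error is $O(J)$ per cell. Apply (17) where $u\le2/\ell$, and the ground-state bound elsewhere. The result is

$$H_J(B)\ge e_JR^2+\delta|\Omega|-CJR^2\ell^{-1/2},$$

where $\Omega$ is the union of the cells with $u\le1/\ell$. The last term is $o(\Delta_*)$.

All remaining operators are diagonal in the chiralities, so fix them. Let $f$ be normalized with $\langle\mathcal T_1\rangle\le\Delta_*$, since otherwise (21) is immediate. Applying (16) in each cell outside $\Omega$ gives

$$\|f1_{B\setminus\Omega}\|^2\le C\ell^3\varepsilon^{1/2}\le C\varepsilon^{1/8}.$$

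Set $F=(|f|-\varepsilon^{1/32}/R)_+$. Then $\|F\|=1-o(1)$ and $TD(F)\le\langle\mathcal T_1\rangle$. Outside $\Omega$, $F$ is nonzero on at most $C\varepsilon^{1/16}R^2$ sites.

Interpolate $F$ linearly on the standard triangulation of the lattice. The interpolant has Dirichlet integral $D(F)$ and norm $1-o(1)$. Its support has area

$$\mathcal A\le|\Omega|+CR^2(\ell^{-1}+\varepsilon^{1/16})=|\Omega|+o(\varepsilon^{-1/2}).$$

The Faber–Krahn inequality says that a planar domain of area $\mathcal A$ has lowest Dirichlet eigenvalue at least $\pi j_0^2/\mathcal A$. Hence

$$\langle\mathcal T_1\rangle+\delta|\Omega|\ge(1-o(1))\frac{\pi j_0^2T}{\mathcal A}+\delta\mathcal A-o(\Delta_*)\ge(1-o(1))\Delta_* .$$

This proves (21). Lemma 2(b) with $N=1$ and $p=0$ gives the lower bound in (ii).

**One added boson, upper bound.** Let $B$ be a lattice disk of area $j_0\sqrt{\pi T/\delta}$, and let $f$ be its lowest Dirichlet mode. Take the product of the state in (14) with a ground state of $K_{\Lambda\setminus B}$. The latter has no excess bosons, by Lemma 2(a). Equation (7) and Lemma 3(c) give

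$$E_1-E_0-\mu_0\le(1+o(1))\frac{\pi j_0^2T}{|B|}+\delta|B|+o(\Delta_*)=(1+o(1))\Delta_* .$$

This completes (ii). Lemma 2(a) shows that the hole gap at $\mu_+$ is of order $U$, so neither branch is gapless there.

### B. Doped phase

We construct a state with uniform chirality that attains (20). Fix $y>0$. Take $n=\lceil\ln^2(1/\varepsilon)\rceil$ doublons in a square with $R^2\simeq n/(y\rho_*)$, and put

$$f=\prod_i\chi(x_i)\,\min_{i<j}\varphi(x_i-x_j),\qquad\varphi(x)=\min\Big\{1,\frac{\ln(1+|x|)}{\ln d}\Big\},\qquad d=R/n^2 .$$

The normalized profile $\chi$ is constant, except that it falls to zero in a boundary layer of width $Rn^{-1/4}$. Then

$$\max\chi^2\simeq R^{-2},\qquad D(\chi)\le Cn^{1/4}/R^2,\qquad D(\varphi)\simeq2\pi/\ln d .$$

A union bound over pairs gives $\|f\|^2\ge1-Cn^2d^2/R^2=1-o(1)$. The squared increment of a minimum is at most the sum of the squared increments of its arguments. Therefore

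$$\sqrt{D(f)}\le\sqrt{nD(\chi)}+n\sqrt{D(\varphi)\max\chi^2}.$$

The second term dominates, and $\ln d\simeq\frac14\ln(1/\varepsilon)$. Thus

$$TD(f)\le(1+o(1))\,gn^2/R^2=(1+o(1))\,\delta y^2R^2 .$$

Tile the lattice with the state (14). The hopping between boxes has zero expectation, and the errors in (14) are $o(JR^2)$. Equation (7) and Lemma 3(c) give $e(0)=e_J+o(J)$. At $\rho=n/R^2\simeq y\rho_*$ we obtain

$$e(\rho)-e(0)-\mu_0\rho\le(1+y^2+o(1))\,\delta .$$

Convexity removes the rounding of $\rho$. Between $y=0$ and $y=1$ it also improves the bound to $2y\delta$, corresponding to a mixture of the insulator and the doped phase. This proves the limit in (iii) and the upper bound in (i). The density statement follows from (i) for $\xi<1$, and by minimizing the convex function $e(\rho)-\mu\rho$ for $\xi>1$.

### C. Hole doping

Take a square of fixed side $R$ with a hole at its center, $p_x$ bosons in the central row and $p_y$ bosons elsewhere. By longitudinal hops, the hole can travel along that row and then up or down any column. The configurations reached in this way are orthogonal. They form a comb graph with matrix element $-t$ on each edge, and all other matrix elements among them are nonpositive.

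On the infinite comb, the function $(1+\sqrt2)^{-|m|}$, with $m$ the distance from the central row, has adjacency eigenvalue $2\sqrt2$. Cutting it off smoothly gives a positive trial state of energy at most $-(2\sqrt2-o_R(1))t$. Tiling and convexity yield

$$\mu_-\ge R^2\big[e(0)-e(-R^{-2})\big]\ge(2\sqrt2-o_R(1))t-CJR^2 .$$

Letting $\varepsilon\to0$ and then $R\to\infty$ proves (iv). ∎

For $t_\perp<(\sqrt2-1)t$, this bound also exceeds the value $2T$ for a rigid orbital background.

## V. Conclusion

At strong coupling and for any $0\le t_\perp<t$, the unit-filling p-band insulator is doped with particles while its single-particle gap is still open. The edge, the gap and the equation of state are all fixed by the superexchange cost $\delta$ of the TSOC pattern. Within a range $o(\gamma)$ of chemical potential, the excess density rises from exactly zero to about $\rho_*\propto[(t/U)\ln(U/t)]^{1/2}$.

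The results have limits. We prove the density jump in scaled variables, not a strict discontinuity at fixed $t/U$. We do not prove condensation in the doped phase, and the slope of the lower edge is only bounded. Some error terms decay only logarithmically, we give no numerical threshold for $t/U$, and the tip of the lobe lies outside our regime.

## Appendix A: The coefficients of the effective Hamiltonian

In the chiral basis,

$$V_{rr'}=-\sum_{s=\pm}\Big[\frac T2c^\dagger_{sr}c_{sr'}\pm\frac{t_-}2c^\dagger_{sr}c_{-s,r'}+\text{h.c.}\Big].$$

Consider a doublon $|ss\rangle$ next to a single boson $|s'\rangle$. A hop that ends in a low-energy doublon must leave $|s\rangle$ behind and create $|s's'\rangle$. Both chiralities are conserved, and the two Bose factors $\sqrt2$ give the amplitude $\tau$ of Sec. III.

For two single bosons, the intermediate states have energy $2U/3$ or $4U/3$. The second-order matrix elements, multiplied by $-U$, are:

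| Process | Value |
|---|---|
| $++\to++$ | $3T^2/2+3t_-^2/8$ |
| $+-\to+-$ | $3T^2/8+3t_-^2/2$ |
| $++\to--$ | $3t_-^2/8$ |
| $+-\to-+$ | $3T^2/8$ |
| one chirality flipped | $\pm9Tt_-/8$ |

These equal $U$ times $J_0+J_1$, $J_0-J_1$, $J_2-J_3$, $J_2+J_3$ and $\pm J_4$, which gives (2).

The state with all $X=1$ gives $\delta\ge2(J_2-J_1)$. A product of dimers $\cos\vartheta|{++}\rangle+\sin\vartheta|{--}\rangle$ gives, with $s=\sin2\vartheta$,

$$\delta\ge\tfrac12\max_{0\le s\le1}\big[(J_2-J_3)s-3J_1s^2\big]\ge cJ .$$

Diagonalizing on one bond shows that

$$J_1ZZ+J_2XX+J_3YY\le J_1+(J_2-J_3)XX,$$

which gives the upper bound in (3).

Comparing the last inequality with the state $X=1$ shows that ground states of $H_J$ on the torus have bond average $\langle XX\rangle\ge(J_2-J_1)/(J_2-J_3)$. At $t_\perp=0.1t$ this exceeds $1/2$. Neighboring orbitals therefore tend to align, as Ref. [5] noted for $t_\perp=0$, rather than alternate as assumed in Ref. [6].

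## Appendix B: Validity of the marker representation

We prove Lemma 2. Let $\Psi\ge0$ be a ground state in the sector with excess $N$. Expand $\langle\Psi,e^{-\beta K}\Psi\rangle$ in the hopping and sum over orbital labels. Every history of the occupation numbers has nonnegative weight. Prefactors that depend on $L$ and $N$ but not on $\beta$ will be ignored, since we let $\beta\to\infty$ first.

**Lines.** Give a site with $q>0$ that many strands directed forward in time. Give a hole one strand directed backward. At a hop from $r$ to $r'$, join the following two strands:

- The incoming strand is at $r$. If $q_r\ge1$ before the hop, it is one of the forward strands, chosen uniformly and independently. Otherwise it is the strand of the hole just created.
- The outgoing strand is at $r'$. It is a new forward strand, or the strand of the hole just filled.

This produces directed lines. The number running from $0$ to $\beta$, minus the number running from $\beta$ to $0$, is $N$. For part (a), select one line joining the two ends. For part (b), select $N$ lines from $0$ to $\beta$. Summing over all selections gives an upper bound.

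**Weights.** Let $\nu_r$ count the selected forward strands at $r$. Given a history, the probability of routing the selected lines is a product over departures from sites with $q\ge1$. The factor is $1/q$ for a selected hop and $(q-\nu)/q$ otherwise. Each factor is the ratio by which that departure changes

$$\Phi=\prod_{r:\,\nu_r\ge1}\frac{q_r!}{(q_r-\nu_r)!}.$$

The ratios for all departures and arrivals multiply to $\Phi(\beta)/\Phi(0)$. Up to an ignorable prefactor, we may therefore share the factors symmetrically between departures and arrivals.

A selected hop then carries $q^{-1/2}$ at each end that uses a forward strand, so it is an operator of norm at most $Ct$. All other hops carry factors at most one. We replace those factors by the constraint that the selected strands remain present. By positivity, this again gives an upper bound.

**Part (a).** Fix the selected line and sum over all other hops. Between consecutive times of selected hops, the evolution is generated by a compression of $K_G$. If $m$ selected strands are present on a set $A$, then $\sum_Aq_r^2\ge m\ge|A|$. By (6), the generator is at least $\mathcal E(G)+Um/4$.

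A line with $h$ hops and total time length $s\ge\beta$ thus contributes at most $e^{-\beta\mathcal E(G)}(Ct)^he^{-Us/4}$. Extract $e^{-\beta U/8}$, sum over hop directions, and integrate over segment durations. The remaining series is bounded by $\sum_h(C\varepsilon)^h$, which proves (a).

**Part (b).** At each time, a selected line has either one strand or at least three. Call a maximal interval of the second kind a *zigzag*. Measure its positions from the site where the line enters it. A zigzag is then specified by its starting time, its $h\ge2$ hop directions, and the $h-1$ signed durations between consecutive hops along the line.

Fix all zigzags and sum over everything else. Keep a position variable for each line. Outside its zigzags this variable is a marker, and its hops are exactly the marker terms of $K^{(k)}$. During a zigzag the variable is frozen at the entry site. At the end of the zigzag it is translated, which is a unitary operation. The zigzag hops are inserted as operators of norm at most $Ct$.

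Consider an interval between insertions in which $k$ lines are markers and the zigzags have $m\ge3(N-k)$ strands in total. These strands occupy a set $A$ with $|A|\le m$. The generator is a compression of $K^{(k)}$ to states with $\sum_A(q_r^2-k_r)\ge m$. By (9) and $a\le U/3$, it is at least

$$E_0-pL^2+aN-\frac{Um}9+\Big(\frac U4-CJ\Big)m\ \ge\ E_0-pL^2+aN+\frac{Um}8 .$$

The norm of the whole operator product is therefore at most $e^{-\beta(E_0-pL^2+aN)}$ times a factor $(Ct)^he^{-Us/8}$ for each zigzag of total length $s$.

For a given starting time, the sum of this factor over zigzag shapes is at most

$$\sum_{h\ge2}(4Ct)^h(16/U)^{h-1}\le CJ .$$

Summing over the number and starting times of zigzags gives at most $e^{CJ\beta}$ per line. Hence

$$e^{-\beta(E_N-UN/3)}\le\text{const}\cdot e^{-\beta[E_0-pL^2+(a-CJ)N]} .$$

Letting $\beta\to\infty$ proves (b). ∎
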